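\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Cr}{\operatorname{Cr}}
\newcommand{\Mor}{\operatorname{Mor}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{{\circ}}
\newcommand{\cl}{{\bullet}}

\title[A Littlewood--Richardson rule for 321-avoiding permutations]
{An equivariant quantum Littlewood--Richardson rule for 321-avoiding permutations}
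\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a positive combinatorial rule for the product of two Schubert classes indexed by
arbitrary $321$-avoiding permutations in the torus-equivariant quantum cohomology of the
complete flag variety. Each structure constant is a sum, over explicit paths of arc diagrams,
of products of distinct positive roots. This extends rules of Wyser, of Pechenik and Weigandt,
and of Chen, Fan, Xiong and Yao, which are non-quantum and require at least one factor to be
inverse Grassmannian. The main tool is a positive transition formula for Borel orbit closures
in a product of two Grassmannians.
\end{abstract}

\maketitle

\section{Introduction}

Let $G=GL_n(\C)$, and let $B$, $B^-$, $T$ be its subgroups of upper triangular, lower
triangular and diagonal matrices. Let $X=G/B$ be the variety of complete flags in $\C^n$. Its
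base point is the flag $E$ with $E_r=\langle e_1,\dots,e_r\rangle$. For $w\in S_n$ put
$X_w=\overline{BwE}$, $X^w=\overline{B^-wE}$ and $\sigma_w=[X^w]\in H_T^*(X)$. Put
$y_i=-c_1^T(\C e_i)$. The equivariant quantum product is
\begin{equation}\label{eq:def}
\sigma_u\star\sigma_v=\sum_{w,d}c_{u,v}^{w,d}\,q^d\sigma_w,\qquad
c_{u,v}^{w,d}=\int_{\overline M_{0,3}(X,d)}\ev_1^*\sigma_u\cdot\ev_2^*\sigma_v\cdot\ev_3^*[X_w],
\end{equation}
where $d=(d_1,\dots,d_{n-1})\in\mathbb Z_{\ge0}^{n-1}$. The $c_{u,v}^{w,0}$ are the structure
constants of double Schubert polynomials. At $y=0$ they are the ordinary Schubert structure
constants. By theorems of Graham \cite{Gr} and Mihalcea \cite{Mi}, each $c_{u,v}^{w,d}$ is a
polynomial with nonnegative coefficients in the positive roots $y_k-y_j$, $j<k$. Finding a rule
that exhibits this positivity is an open problem, even for $d=0$ and $y=0$.

\subsection*{Previous results}
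A permutation is \emph{inverse Grassmannian} if it is a shuffle of $1,\dots,r$ and
$r+1,\dots,n$ for some $r$. Using Brion's theorem on spherical orbit closures \cite{Br}, Wyser
\cite{W1,W2} gave a rule for ordinary structure constants when $u,v$ are inverse Grassmannian
and their two values of $r$ add up to $n$. These are his \emph{$(p,q)$-pairs}. Pechenik and
Weigandt \cite{PW} removed the last condition. They also allowed one factor to be
\emph{subjacent}, that is, covered in left weak order by an inverse Grassmannian permutation.

The strongest results in this direction are due to Chen, Fan, Xiong and Yao \cite{CFXY}. They
give positive rules for
\begin{enumerate}
\item[(a)] $c_{u,v}^{w,0}$, when $u$ and $v$ are both inverse Grassmannian;
\item[(b)] $c_{u,v}^{w,0}|_{y=0}$, when $u$ is $321$-avoiding and $v$ is inverse Grassmannian.
\end{enumerate}
They expect a positive equivariant formula in case (b), and leave it open. (In case (a) they
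also treat a variant with two sets of equivariant parameters, which we do not consider.)

Positive rules are known for several other families. These include separated descents
\cite{Hu,KZ}, two-step flag varieties and the equivariant quantum cohomology of Grassmannians
\cite{Bu}, the quantum Pieri rule \cite{Po}, and two-row Schur times Schubert \cite{Yu}. None
of them covers general pairs of $321$-avoiding permutations.

\subsection*{What is new}
Theorem~\ref{thm:main} is a positive rule for $c_{u,v}^{w,d}$ when \emph{$u$ and $v$ are
arbitrary $321$-avoiding permutations}, for all $w$ and all $d$, with the equivariant
parameters retained. Grassmannian, inverse Grassmannian and subjacent permutations all avoid
$321$. There are $\frac1{n+1}\binom{2n}n$ such permutations in $S_n$, against $2^n-n$ inverse
Grassmannian ones, and their Schubert polynomials are flagged skew Schur functions \cite{BJS}.

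The theorem covers the constants in (a) and (b), and supplies the formula expected in
\cite{CFXY}. To our knowledge it is new already for $d=0$ and $y=0$, and its quantum part is
new already for Wyser's $(p,q)$-pairs. It implies that the non-equivariant quantum product of
two inverse Grassmannian classes is multiplicity-free (Corollary~\ref{cor:mf}). We also obtain
a positive Schubert expansion of every $B$-orbit closure in a product of two Grassmannians
(Theorem~\ref{thm:trans}).

\subsection*{Sources of the method}
The use of a monoid action on finitely many orbits comes from \cite{Br,W1}. The orbits we use
were classified in \cite{MWZ,Sm}. They are close to the preclans of \cite{CFXY}, where
$321$-avoiding permutations are also related to inverse Grassmannian ones. Our six moves are
Wyser's moves on clans \cite{W3}, with ends at infinity allowed. The transition formula is
modelled on that of Lascoux and Sch\"utzenberger \cite{LS}. Relations from $B$-eigenfunctions
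and degeneration along root subgroups appear in \cite{FMSS,Gr,Va,Kn}. The recursion on $d$
parallels the one for curve neighborhoods in \cite{BM}.

\section{The rule}\label{sec:rule}

\subsection{Diagrams}
A \emph{diagram} on $[n]=\{1,\dots,n\}$ consists of arcs and signs. An \emph{arc} is a pair
$(i,j)\ne(-\infty,\infty)$ with $i<j$ in $[n]\cup\{\pm\infty\}$. Each vertex $k\in[n]$ either
is an end of exactly one arc or carries a sign $+$ or $-$, but not both. Any number of arcs may
end at $\pm\infty$. Diagrams with no infinite ends are the usual clans.

A vertex is an \emph{opener} if it is the left end of an arc, and a \emph{closer} if it is the
right end. Its \emph{mate} $m(k)$ is the other end. For a sign we put $m(k)=k$. A
\emph{crossing} is a pair of vertices $(j,k)$ with
\[ m(k)<j<k<m(j). \]
Let $\Cr(\gamma)$ be the set of crossings of $\gamma$. Put
\[
I(\gamma)=\{\text{$+$ signs and closers}\},\qquad J(\gamma)=\{\text{$-$ signs and closers}\}.
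\]
For $I\subseteq[n]$ put $\|I\|=\#\{(a,b)\in[n]^2:a<b,\ a\notin I,\ b\in I\}$, and define
\[ \dim\gamma=\|I(\gamma)\|+\|J(\gamma)\|-\#\Cr(\gamma). \]

For $I,J\subseteq[n]$ there is a unique diagram $\nu(I,J)$ without crossings whose two sets are
$I$ and $J$. It has $+$ on $I\setminus J$, $-$ on $J\setminus I$, closers on $I\cap J$ and
openers elsewhere. Openers and closers are matched like parentheses, and those left over are
joined to $\infty$ and $-\infty$ respectively.

\subsection{Moves}
Let $j<k$ be vertices, let $-\infty\le i<j$ and $k<l\le\infty$, and let $\epsilon$ be a sign.
Write $\epsilon_j$ for the sign $\epsilon$ at $j$. A \emph{move} is one of the following
replacements. The rest of the diagram is unchanged, and a pair $(-\infty,\infty)$ is discarded
if it appears.
\[
\begin{array}{llcl}
\text{(M1)}&\epsilon_j,\ (-\epsilon)_k&\longmapsto&(j,k)\\
\text{(M2)}&\epsilon_j,\ (k,l)&\longmapsto&(j,l),\ \epsilon_k\\
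\text{(M3)}&(i,j),\ \epsilon_k&\longmapsto&(i,k),\ \epsilon_j\\
\text{(M4)}&(i,j),\ (k,l)&\longmapsto&(i,k),\ (j,l)\\
\text{(M5)}&(i,j),\ (k,l)&\longmapsto&(i,l),\ \epsilon_j,\ (-\epsilon)_k\\
\text{(M6)}&(i,k),\ (j,l)&\longmapsto&(i,l),\ (j,k)
\end{array}
\]
Write $\delta\lessdot\beta$ if $\beta$ is obtained from $\delta$ by one move and
$\dim\beta=\dim\delta+1$.

We use two families of operators on diagrams. They may take the formal value $0$, and they
send $0$ to $0$.
\begin{itemize}
\item If $(j,k)\in\Cr(\gamma)$, then $K_{jk}\gamma$ is the result of (M6) at this crossing.
Otherwise $K_{jk}\gamma=0$.
\item If $k,k+1$ carry opposite signs, then $D_k\gamma$ replaces them by the arc $(k,k+1)$. If
they are not both signs and $m(k)<m(k+1)$, then $D_k\gamma$ exchanges the two vertices,
together with their signs or arc ends. Otherwise $D_k\gamma=0$.
\end{itemize}
For a reduced word $w=s_{k_1}\cdots s_{k_r}$ put $D_w=D_{k_1}\cdots D_{k_r}$. By
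Lemma~\ref{lem:hecke} below, this does not depend on the word.

\subsection{The starting diagram}
Given $I,J\subseteq[n]$, define $\gamma_d$ recursively. Put $\gamma_0=\nu(I,J)$. For $d\ne0$,
set $d_0=d_n=0$, let $j$ be least with $d_j>0$, and let $k>j$ be least with $d_k=0$. Let $d'$
be obtained from $d$ by subtracting $1$ from each of $d_j,\dots,d_{k-1}$. With $t_{jk}$ the
transposition of $j$ and $k$, put
\begin{equation}\label{eq:gammad}
\gamma_d=K_{jk}\,D_{t_{jk}}\,\gamma_{d'}.
\end{equation}

\subsection{The transition graph}
Order the pairs $j<k$ by their length $k-j$, and pairs of equal length by $j$. A diagram
without crossings has no outgoing edges. If $\gamma$ has crossings, let $(j,k)$ be the largest
one and put $\beta=K_{jk}\gamma$. The edges leaving $\gamma$ are:
\begin{itemize}
\item $\gamma\to\beta$, of weight $y_k-y_j$;
\item $\gamma\to\delta$, of weight $1$, for each $\delta\lessdot\beta$ such that
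$\delta\neq\gamma$ and $(j,k)$ is not an arc of $\delta$.
\end{itemize}
The weight $\wt(\pi)$ of a directed path $\pi$ is the product of its edge weights. A path of
length zero has weight $1$.

\subsection{The main theorem}
Call $I\subseteq[n]$ \emph{admissible} for $u\in S_n$ if $a<b$ and $u(a)>u(b)$ imply $a\in I$
and $b\notin I$. An admissible set exists exactly when $u$ avoids $321$. One may then take the
set of all $a$ such that $u(a)>u(b)$ for some $b>a$.

\begin{theorem}\label{thm:main}
Let $u,v\in S_n$ be $321$-avoiding, with admissible sets $I,J$. Let $w\in S_n$ and
$d\in\mathbb Z_{\geq0}^{n-1}$ be arbitrary, and put $\Gamma=D_w\gamma_d$. If $\Gamma=0$, then
$c_{u,v}^{w,d}=0$. Otherwise
\[
c_{u,v}^{w,d}=\sum_{\pi}\wt(\pi),
\]
where $\pi$ runs over the directed paths from $\Gamma$ to $\nu(u(I),v(J))$ in the transition
graph. Every such path has at most $\binom n2$ edges, and its weight is a product of distinct
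positive roots.
\end{theorem}

In particular, the Gromov--Witten invariant $c_{u,v}^{w,d}|_{y=0}$ counts the paths that use
only edges of weight $1$. Each such path can be checked in time polynomial in $n$.

\begin{corollary}\label{cor:mf}
Let $u$ be a shuffle of $1,\dots,r$ and $r+1,\dots,n$, and let $v$ be a shuffle of $1,\dots,s$
and $s+1,\dots,n$. Put $I=\{a:u(a)>r\}$ and $J=\{a:v(a)>s\}$. Then $c_{u,v}^{w,d}|_{y=0}$
equals $1$ if
\[ D_w\gamma_d=\nu(\{r+1,\dots,n\},\{s+1,\dots,n\}), \]
and equals $0$ otherwise.
\end{corollary}

\begin{proof}
The sets $I,J$ are admissible. Moves preserve $|I(\gamma)|$ and $|J(\gamma)|$, and the
displayed diagram has the largest possible dimension for these cardinalities. So it is not of
the form $\delta\lessdot\beta$, and no edge of weight $1$ ends at it.
\end{proof}

For $d=0$, $r+s=n$ and $w_0u\ge v$, the diagram $\nu(I,J)$ is Wyser's clan $\gamma(u,v)$, and
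Corollary~\ref{cor:mf} is exactly the main theorem of \cite{W1}.

In the examples, equal letters mark the ends of a finite arc, $\op$ is an opener with mate
$\infty$, and $\cl$ is a closer with mate $-\infty$.

\begin{example}
Let $u=v=2143$ and $I=J=\{1,3\}$. Then $\gamma_0=\cl aa\op$, and the target is $aabb$. For
$d=(1,0,0)$ we get $\gamma_d=K_{12}(a\cl a\op)=aa\cl\op$.

If $w=s_3$, then $\Gamma=aa\op\cl$. The only path to the target is the edge to $K_{34}\Gamma$,
so $c_{u,v}^{w,d}=y_4-y_3$. If $w=s_2s_3$, then $\Gamma=a\op a\cl$, with largest crossing
$(2,4)$. There is an edge of weight $y_4-y_2$ to $abab$, and there are edges of weight $1$ to
$aabb$, $a{+}a{-}$ and $a{-}a{+}$. Edges never lower the dimension and $\dim abab>\dim aabb$,
so $c_{u,v}^{w,d}=1$.
\end{example}

\begin{example}
Let $u=v=135246$, $w=246135$, $d=0$ and $I=J=\{2,3\}$. Then $\Gamma=\op a\op a\op\cl$, and the
target is $\op aabb\op$. There are two paths, both of weight $1$:
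\[
\Gamma\to ba\op ab\op\to\op aabb\op,\qquad
\Gamma\to ab\op a\op b\to a\op bab\op\to\op aabb\op.
\]
This is the Littlewood--Richardson coefficient $c_{(2,1),(2,1)}^{(3,2,1)}=2$.
\end{example}

\section{Borel orbits in a product of two Grassmannians}

For $I\subseteq[n]$ let $e_I=\langle e_i:i\in I\rangle$. For a flag $F$ put
\[
\Omega_I(F)=\{U\in\Gr(|I|,n):\dim(U\cap F_r)\ge|I\cap[r]|\text{ for all }r\}.
\]
Then $\Omega_I:=\Omega_I(E)=\overline{Be_I}$ has dimension $\|I\|$, and
$\Omega^I:=\overline{B^-e_I}$ has codimension $\|I\|$. The classes $[\Omega_I]$ and
$[\Omega^I]$ are dual bases for the equivariant Poincar\'e pairing.

Let $\cG$ be a product of two Grassmannians of $\C^n$, with the diagonal action of $G$. We
consider the diagrams $\gamma$ for which $|I(\gamma)|$ and $|J(\gamma)|$ are the dimensions of
the two subspaces. Put $e_{-\infty}=0$. For $j\in J(\gamma)$, let $\tilde e_j=e_j$ if $j$ is a
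sign, and $\tilde e_j=e_j+e_{m(j)}$ if $j$ is a closer. Define
\[
p_\gamma=\bigl(\langle e_j:j\in I(\gamma)\rangle,\ \langle\tilde e_j:j\in J(\gamma)\rangle\bigr)
\in\cG,\qquad \cO_\gamma=Bp_\gamma,\qquad Z_\gamma=\overline{\cO_\gamma}.
\]
We use the following classification \cite[Proposition 1]{Sm}; see also \cite{MWZ}.
\begin{quote}
\emph{Every $B$-orbit in $\cG$ contains exactly one of the points $p_\gamma$.}
\end{quote}
In particular, every irreducible closed $B$-stable subset of $\cG$ is some $Z_\gamma$.

A \emph{block} of $\gamma$ is a single signed vertex, or the set of finite ends of an arc. We
regard the sign or the arc as part of the block. Let $T_\gamma\subseteq T$ be the torus of
diagonal matrices that are constant on blocks. It fixes $p_\gamma$.

\begin{lemma}\label{lem:stab}
The stabilizer of $p_\gamma$ in $B$ is connected. If $g$ lies in it and $(r,s)$ is a finite arc
of $\gamma$, then $g_{rr}=g_{ss}$.
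\end{lemma}

\begin{proof}
The stabilizer is the unit group of the algebra of upper triangular matrices preserving both
subspaces. It is Zariski open in a vector space, hence connected. The coordinate projection
$\varpi$ onto $\langle e_r,e_s\rangle$ belongs to this algebra. So $\varpi g\varpi$ preserves
the three lines spanned by $e_r$, $e_s$ and $e_r+e_s$. It is therefore scalar on
$\langle e_r,e_s\rangle$.
\end{proof}

\subsection{A transverse slice}
Fix $\gamma$, and write $I=I(\gamma)$, $J=J(\gamma)$. The pairs
\[
U=\Bigl\langle e_j+\sum_{k\notin I}a_{jk}e_k:j\in I\Bigr\rangle,\qquad
W=\Bigl\langle\tilde e_j+\sum_{k\notin J}b_{jk}e_k:j\in J\Bigr\rangle
\]
form an affine chart of $\cG$ with origin $p_\gamma$. We identify it with the tangent space at
$p_\gamma$. Let $M_{jk}$ be the coordinate subspace with coordinates $(a,b)=(a_{jk},b_{jk})$.
Coordinates that do not exist are always omitted. Thus $M_{jk}\ne0$ only if $j$ is a sign or
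closer and $k$ is a sign or opener, and $\dim M_{jk}=2$ exactly when $j$ is a closer and $k$ is
an opener. Each ordered pair of blocks $(A,A')$ has at most one nonzero $M_{jk}$ with $j\in A$
and $k\in A'$, and for it $j=\max A$ and $k=\min A'$. The torus $T_\gamma$ acts linearly on the
chart, with weight $t_k/t_j$ on $M_{jk}$.

Let $N_{zx}$ be the matrix unit sending $e_x$ to $e_z$, and let $\eta(x\to z)$ be the tangent
vector it induces at $p_\gamma$. If $x\in A$ and $z\in A'$, this vector lies in the summand
attached to $(A,A')$, and it is zero if there is no such summand. In $M_{jk}$ we have
$\eta(j\to k)=(1,1)$. If $j$ is a closer and $k$ is an opener, then also
\[
\eta(m(j)\to k)=(0,1),\qquad \eta(j\to m(k))=(0,-1),
\]
whenever the mate involved is finite.

The tangent space to $\cO_\gamma$ is spanned by the $\eta(x\to z)$ with $z\le x$. Hence it is
the direct sum of its intersections with the $M_{jk}$, and
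\begin{equation}\label{eq:tan}
T_{p_\gamma}\cO_\gamma\cap M_{jk}=
\begin{cases}
0&\text{if }j<k,\\
\{a=b\}&\text{if }(k,j)\in\Cr(\gamma),\\
M_{jk}&\text{otherwise.}
\end{cases}
\end{equation}
Indeed, in the first case no $x\in A$, $z\in A'$ satisfy $z\le x$. In the second case only
$x=j$, $z=k$ do. In the third case $(1,1)$ is tangent. If moreover $\dim M_{jk}=2$, then
$m(j)\ge k$ or $m(k)\le j$, so $(0,1)$ is tangent too.

For $j<k$, let $S_{jk}$ be the $b$-axis of $M_{kj}$ if $(j,k)\in\Cr(\gamma)$, and let
$S_{jk}=M_{jk}$ otherwise. By \eqref{eq:tan},
\[ S(\gamma)=\bigoplus_{j<k}S_{jk} \]
is a $T_\gamma$-stable complement to $T_{p_\gamma}\cO_\gamma$. Its dimension is
$\dim\cG-\|I\|-\|J\|+\#\Cr(\gamma)$. Since $Z_\gamma\subseteq\Omega_I\times\Omega_J$, we obtain
\begin{equation}\label{eq:dim}
\dim Z_\gamma=\dim\gamma,\qquad Z_{\nu(I,J)}=\Omega_I\times\Omega_J.
\end{equation}

\begin{lemma}\label{lem:table}
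The nonzero summands $S_{jk}$, and the orbits of their nonzero points, are as follows. The last
column says how the diagram of the orbit is obtained from $\gamma$.
\[
\begin{array}{c|l|l|l}
&\text{blocks of }j,k&\text{point}&\text{diagram}\\ \hline
1&\epsilon_j,\ (-\epsilon)_k&\text{any}&\mathrm{(M1)}\\
2&\epsilon_j,\ (k,l)&\text{any}&\mathrm{(M2)}\\
3&(i,j),\ \epsilon_k&\text{any}&\mathrm{(M3)}\\
4&(i,j),\ (k,l)&a=b&\mathrm{(M4)}\\
5&(i,j),\ (k,l)&a=0&\mathrm{(M5)},\ \epsilon=+\\
6&(i,j),\ (k,l)&b=0&\mathrm{(M5)},\ \epsilon=-\\
7&(i,j),\ (k,l)&ab(a-b)\ne0&\text{replace the blocks by }(i,l),\ (j,k)\\
8&(i,k),\ (j,l)&\text{any}&\mathrm{(M6)}
\end{array}
\]
Each row except row $7$ describes a punctured line. In particular, if $\beta$ is obtained from
$\gamma$ by a move, then $Z_\gamma\subsetneq Z_\beta$ and $\dim\gamma<\dim\beta$.
\end{lemma}

\begin{proof}
The list of summands follows from the definitions. Let $h\in B$ send $e_x$ to $\tilde e_x$ for
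closers, to $-e_x$ for openers, and to $e_x$ for signs. The map $(U,W)\mapsto(hW,hU)$ sends
$p_\gamma$ to the base point of the sign-reversed diagram. It identifies the two charts,
exchanging the $a$ and $b$ coordinates up to sign. Thus exchanging $U$ and $W$ reverses the
signs of every diagram, and in rows 1--3 we may assume $\epsilon=+$.

In each row we give a matrix $g\in B$ such that the point is $gp_\beta$, where $\beta$ is the
asserted diagram. We list the generators of $U$ and $W$ in the two blocks, and the columns
$g_x=ge_x$ that may differ from $e_x$. If $i=-\infty$, read $e_i=g_i=0$. If $l=\infty$, omit
every vector involving $e_l$.

\emph{Row 1.} $U:e_j+ae_k$ and $W:e_k$. Take $g_j=-e_j$, $g_k=e_j+ae_k$.

\emph{Row 2.} $U:e_j+ae_k,\ e_l$ and $W:e_l+e_k$. Take $g_j=-e_j/a$, $g_k=e_j+ae_k$,
$g_l=e_l+e_k+e_j/a$.

\emph{Row 3.} $U:e_j,\ e_k$ and $W:e_j+e_i+be_k$. Take $g_k=e_j+be_k$.

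\emph{Rows 4--7.} $U:e_j+ae_k,\ e_l$ and $W:e_j+e_i+be_k,\ e_l+e_k$. Take
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccc}
&g_i&g_j&g_k&g_l\\ \hline
4&e_i&-e_j/a&e_j+ae_k&e_l+e_k+e_j/a\\
5&-e_i/b&e_j&e_j+e_i+be_k&e_l-e_j/b\\
6&e_i/a&e_j+e_i&e_j+ae_k&e_l+e_k+e_j/a\\
7&e_i/(a-b)&(e_j+e_i)/b-e_j/a&e_k+e_j/a&e_l+(e_j+ae_k)/(a-b)
\end{array}
\]

\emph{Row 8.} $U:e_k,\ e_l$ and $W:e_k+e_i+be_j,\ e_l+e_j$. Take $g_i=-e_i/b$,
$g_j=e_i+be_j$, $g_l=e_l-e_k/b$.

Substitution verifies each case. The last assertion follows by letting the point tend to $0$
along its line.
\end{proof}

\subsection{Two ways to enlarge an orbit closure}
Let $P_k=B\cup Bs_kB$. The next lemma describes the weak order on orbits; compare \cite{Sm}.

\begin{lemma}\label{lem:hecke}
If $D_k\gamma\ne0$, then $P_kZ_\gamma=Z_{D_k\gamma}$, and this variety has dimension
$\dim\gamma+1$. Otherwise $P_kZ_\gamma=Z_\gamma$.
\end{lemma}

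\begin{proof}
The variety $P_kZ_\gamma$ is the closure of $P_kp_\gamma$. It equals $Z_\gamma$ if
$\eta=\eta(k\to k+1)$ is tangent to $\cO_\gamma$, and it has dimension $\dim\gamma+1$
otherwise. Put $p'=(1+N_{k+1,k})p_\gamma$. It suffices to show that $\eta$ is tangent when
$D_k\gamma=0$, and that otherwise $D_k\gamma$ is obtained by a move and
$p'\in\cO_{D_k\gamma}$.

Suppose $k$ is a sign or closer and $k+1$ is a sign or opener. If they are equal signs, then
$\eta=0$ and $D_k\gamma=0$. Otherwise $p'$ is the point $(1,1)$ of $S_{k,k+1}$, and rows 1--4
of Lemma~\ref{lem:table} give the diagram $D_k\gamma$.

Now suppose $k$ is an opener or $k+1$ is a closer. Then $\eta$ is zero or lies in a summand
$M_{xz}$ with $z<x$, where $k\in\{m(x),x\}$ and $k+1\in\{z,m(z)\}$. By \eqref{eq:tan}, $\eta$
is tangent unless $m(x)<z<x<m(z)$. These inequalities force $(k,k+1)=(m(x),z)$ or $(x,m(z))$.
They hold exactly when $k,k+1$ are both openers or both closers and $m(k)<m(k+1)$, that is,
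exactly when $D_k\gamma\ne0$. In that case $p'$ is the point $b=\pm1$ of $S_{zx}$, and row 8
gives the diagram $D_k\gamma$.
\end{proof}

For $j<k$, define an action of the additive group on the second factor of $\cG$ by
\[ \tau_{jk}(\lambda)(U,W)=(U,(1+\lambda N_{jk})W). \]

\begin{lemma}\label{lem:sweep}
\textup{(a)} If $(j,k)\in\Cr(\gamma)$, then $\tau_{jk}(\lambda)p_\gamma\in\cO_{K_{jk}\gamma}$
for $\lambda\ne0$. In particular, $Z_\gamma$ is not $\tau_{jk}$-stable.

\textup{(b)} If $\gamma$ has no crossing $(j',k')$ with $j'\le j<k\le k'$, then $Z_\gamma$ is
$\tau_{jk}$-stable.
\end{lemma}

\begin{proof}
Part (a) is row 8 of Lemma~\ref{lem:table}. For (b), let $j'\le j<k\le k'$. At $p_\gamma$, the
vector field of $\tau_{j'k'}$ is the $b$-part of $\eta(k'\to j')$. It is zero or lies in a
summand $M_{xz}$ with $z\le j'<k'\le x$. By hypothesis $(z,x)$ is not a crossing, so this
vector is tangent to $\cO_\gamma$ by \eqref{eq:tan}. For $g\in B$, the matrix $g^{-1}N_{jk}g$
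is a linear combination of these $N_{j'k'}$. Hence the vector field of $\tau_{jk}$ is tangent
to $\cO_\gamma$ at every point $gp_\gamma$, and its flow preserves $Z_\gamma$.
\end{proof}

\section{The transition formula}

We first prove a formula of Monk type.

\begin{proposition}\label{prop:monk}
Let $(r,s)$ be a finite arc of $\beta$. Then, in $H_T^*(\cG)$,
\[
(y_s-y_r)[Z_\beta]=\sum_\delta\kappa(\delta)[Z_\delta].
\]
The sum is over all $\delta\lessdot\beta$ that do not have the arc $(r,s)$. Here
$\kappa(\delta)=1$ if $K_{rs}\delta=\beta$, and $\kappa(\delta)=-1$ otherwise.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:stab}, the formula $\varphi(gp_\beta)=g_{rr}/g_{ss}$, for $g\in B$, defines
an invertible regular function on $\cO_\beta$. It satisfies
$\varphi(gp)=(g_{rr}/g_{ss})\varphi(p)$. So it is an invariant rational section of the trivial
line bundle on $Z_\beta$ with character $t_r/t_s$, and
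\[ [\operatorname{div}\varphi]=(y_s-y_r)[Z_\beta]. \]
This divisor is supported on orbit closures $Z_\delta\subset Z_\beta$ of codimension one. These
include all $Z_\delta$ with $\delta\lessdot\beta$, by Lemma~\ref{lem:table}. Fix any $Z_\delta$
of codimension one in $Z_\beta$. We show that $\delta\lessdot\beta$ and compute
$\ord_{Z_\delta}\varphi$.

\emph{Reduction to a curve.} Let $S=S(\delta)$. The action map $\mu:B\times S\to\cG$ is smooth
at $(1,0)$. Hence it is smooth on $B\times S^\circ$ for some $T_\delta$-stable open
neighborhood $S^\circ$ of $0$. There the scheme-theoretic preimage of $Z_\beta$ is $B\times C$,
where $C=S^\circ\cap Z_\beta$. By smoothness, $C$ is reduced of pure dimension one and each of
its components meets $\cO_\beta$. Likewise, the preimage of $Z_\delta$ is reduced and has
$B\times\{0\}$ as a component. Flat pullback commutes with taking divisors of rational
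functions \cite[\S\S1.7, 2.3]{Fu}. Therefore
\begin{equation}\label{eq:ord}
\ord_{Z_\delta}\varphi=\sum_{C'}\ord_0(\varphi|_{C'}),
\end{equation}
where $C'$ runs over the components of $C$ through $0$.

\emph{The components are lines.} Each $C'$ is $T_\delta$-stable. The weights of the nonzero
summands $S_{jk}$ have the form $t_{A'}/t_A$, for distinct ordered pairs $(A,A')$ of distinct
blocks. So they are nontrivial and, written additively, no one is a positive multiple of
another. A nonzero point of $C'$ thus has a one-dimensional $T_\delta$-orbit, which is dense in
$C'$. The weights occurring in this point are proportional. They are positively proportional,
because $0$ is in the closure of the orbit. Hence the point lies in a single summand $S_{jk}$,
and $C'$ is a line in that summand.

\emph{There is only one line.} The nonzero points of $C'$ lie in $\cO_\beta$. They are not in
row 7 of Lemma~\ref{lem:table}, since $C$ would then have dimension at least two. So $\beta$ is
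obtained from $\delta$ by a move, and $\delta\lessdot\beta$. The two blocks changed by the move
are exactly the blocks of $\delta$ that are not blocks of $\beta$. They determine the summand.
Since rows 4--6 give distinct diagrams, the line is determined too. Thus \eqref{eq:ord} has
exactly one term.

\emph{The order.} Let $\lambda$ be a linear coordinate on the line, and let $t_{A'}/t_A$ be the
weight by which $T_\delta$ scales it. The function $\varphi$ is invertible for $\lambda\ne0$,
so it equals $c\lambda^e$ with $c\neq0$ and $e\in\mathbb Z$. Equivariance gives
$(t_{A'}/t_A)^e=t_r/t_s$ on $T_\delta$. If $(r,s)$ is an arc of $\delta$, then $e=0$. Otherwise
the move creates $(r,s)$. In (M1)--(M5), $A$ is the left block and $A'$ the right block. Every
finite arc created has $r\in A$ and $s\in A'$, so $e=-1$. In (M6), $A$ is the block of $(i,k)$
and $A'$ that of $(j,l)$. So $e=1$ for $(r,s)=(j,k)$, and $e=-1$ for $(r,s)=(i,l)$.
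\end{proof}

The choice of the largest crossing leaves just one positive term in this formula.

\begin{lemma}\label{lem:comb}
Let $(j,k)$ be the largest crossing of $\gamma$, and put $\beta=K_{jk}\gamma$.
\begin{enumerate}
\item[(a)] $\Cr(\beta)=\Cr(\gamma)\setminus\{(j,k)\}$. Hence $\gamma\lessdot\beta$.
\item[(b)] If $\delta\lessdot\beta$ and $K_{jk}\delta=\beta$, then $\delta=\gamma$.
\item[(c)] For each edge $\gamma\to\delta$ of the transition graph, all crossings of $\delta$
are smaller than $(j,k)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(i,k)$ and $(j,l)$ be the two arcs of $\gamma$ at the crossing. Since $\gamma$ has no
longer crossing of the form $(x,k)$ or $(j,x)$, its vertices satisfy
\begin{equation}\label{eq:max}
i<x<j\ \Longrightarrow\ m(x)<k,\qquad\qquad k<x<l\ \Longrightarrow\ m(x)>j.
\end{equation}

(a) Only the mates of $i,j,k,l$ change. A crossing $(j,x)$ requires $m(x)<j<x<m(j)$. Lowering
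$m(j)$ from $l$ to $k$ removes only $x=k$, by \eqref{eq:max}. If $i$ is finite, a crossing
$(i,x)$ requires $m(x)<i<x<m(i)$. Raising $m(i)$ from $k$ to $l$ adds none: the new mate of $k$
is $j>i$, and \eqref{eq:max} excludes $k<x<l$. Crossings $(x,k)$ and $(x,l)$ are treated
symmetrically. The sets $I(\gamma),J(\gamma)$ do not change, so $\dim\beta=\dim\gamma+1$.

(b) Let $(i',k)$ and $(j,l')$ be the arcs of $\delta$ at the crossing $(j,k)$. If
$(i',l')=(i,l)$, then $\delta=\gamma$. Otherwise $(i',l')$ is $(-\infty,\infty)$ or an arc
common to $\beta$ and $\gamma$. By \eqref{eq:max}, $i'\le i$ and $l'\ge l$, and $\delta$ has
the arcs $(i',k),(j,l'),(i,l)$. Apply $K_{ik}$ to $\delta$ if $i'<i$, and then apply $K_{jl}$
if $l<l'$. This produces $\gamma$ in one or two moves. So $\dim\delta<\dim\gamma=\dim\beta-1$,
a contradiction.

(c) For the edge to $\beta$, use (a). Otherwise the move from $\delta$ to $\beta$ creates the
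arc $(j,k)$, and by (b) it does not create it as the inner arc of (M6). A crossing of $\delta$
between two unchanged arcs is a crossing of $\beta$, so it is smaller than $(j,k)$. Any
crossing is, as an interval, properly contained in both of its arcs. So a crossing on an arc
contained in $[j,k]$ is also smaller than $(j,k)$. For every move other than (M4), all changed
arcs of $\delta$ are contained in $[j,k]$, and we are done.

For (M4), up to left--right reflection, $\delta$ has arcs $(j,r),(k,s)$ and $\beta$ has arcs
$(j,k),(r,s)$, with $j<r<k<s\le\infty$. It remains to consider crossings of $\delta$ on the arc
$(k,s)$. A crossing $(x,s)$ is also a crossing of $\beta$. For a crossing $(k,x)$, put
$h=m(x)<k$. If $h<r$, then $(r,x)$ is a longer crossing of $\beta$, so $(k,x)$ is smaller than
$(j,k)$. If $r<h<k$, then the moves (M6), (M4), (M4) give
\begin{align*}
\{(j,r),(h,x),(k,s)\}&\mapsto\{(j,r),(h,s),(k,x)\}\\
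&\mapsto\{(j,h),(r,s),(k,x)\}\mapsto\{(j,k),(r,s),(h,x)\}.
\end{align*}
These three moves lead from $\delta$ to $\beta$, and each raises the dimension. This
contradicts $\delta\lessdot\beta$.
\end{proof}

\begin{theorem}\label{thm:trans}
For every diagram $\gamma$,
\[
[Z_\gamma]=\sum_{I',J'}\Bigl(\sum_{\pi}\wt(\pi)\Bigr)[\Omega_{I'}\times\Omega_{J'}]
\qquad\text{in }H_T^*(\cG),
\]
where $\pi$ runs over the directed paths from $\gamma$ to $\nu(I',J')$. Every path has at most
$\binom n2$ edges, and its weight is a product of distinct positive roots.
\end{theorem}

\begin{proof}
If $\gamma$ has no crossing, use \eqref{eq:dim}. Otherwise let $(j,k)$ be its largest crossing,
and apply Proposition~\ref{prop:monk} to the arc $(j,k)$ of $\beta=K_{jk}\gamma$. By
Lemma~\ref{lem:comb}(a),(b), the only positive term is $[Z_\gamma]$. Hence
\[
[Z_\gamma]=(y_k-y_j)[Z_\beta]+\sum_{\delta}[Z_\delta],
\]
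summed over the edges $\gamma\to\delta$ of weight $1$. Now iterate. By
Lemma~\ref{lem:comb}(c), the largest crossing strictly decreases along a path. So each pair
$(j,k)$ is used at most once, and the process ends at diagrams without crossings.
\end{proof}

\section{Rational curves}

Fix $I,J\subseteq[n]$ and let $\cG=\Gr(|I|,n)\times\Gr(|J|,n)$. The space
$\overline M_{0,3}(X,d)$ is an irreducible projective variety of dimension $\dim X+2|d|$, where
$|d|=\sum d_r$ \cite{FP,KP}. It has a dense open subset consisting of the morphisms
$f:\PP^1\to X$ of degree $d$, with marked points $0,1,\infty$. Here $d_r$ is the Pl\"ucker
degree of the map $\zeta\mapsto f(\zeta)_r$ to $\Gr(r,n)$.

A $G$-equivariant morphism to a flag variety is a Zariski locally trivial fibration. Applying
this to $\ev_3$, we see that $\ev_3^{-1}(X_w)$ is an irreducible variety of dimension
$\ell(w)+2|d|$ representing $\ev_3^*[X_w]$. It has the dense open subset
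\[ \Mor(w,d)=\{f:\PP^1\to X\text{ of degree }d:\ f(\infty)\in BwE\}. \]
Define
\[
\cM(w,d)=\{(f,U,W)\in\ev_3^{-1}(X_w)\times\cG:\ U\in\Omega_I(\ev_1f),\ W\in\Omega_J(\ev_2f)\}.
\]
This is a locally trivial fibration over $\ev_3^{-1}(X_w)$ with fiber $\Omega_I\times\Omega_J$.
So it is an irreducible projective $B$-variety of dimension
\[ \Delta(w,d)=\ell(w)+2|d|+\|I\|+\|J\|. \]
Let $\psi:\cM(w,d)\to\cG$ be the projection. Its image $Z(w,d)$ is a $B$-orbit closure. It is
the closure of the union of the sets $\Omega_I(f(0))\times\Omega_J(f(1))$, as $f$ runs over any
dense subset of $\Mor(w,d)$.

\begin{lemma}\label{lem:gauge}
Let $d\ne0$, let $j,k,d'$ be as in \eqref{eq:gammad}, and put $Y=Z(t_{jk},d')$. Then
\[ Z(\id,d)=\overline{\textstyle\bigcup_{\lambda\in\C}\tau_{jk}(\lambda)Y}. \]
Moreover, $Y$ is $\tau_{j'k'}$-stable whenever $j'\le j<k\le k'$ and $(j',k')\ne(j,k)$.
\end{lemma}

\begin{proof}
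Let $f\in\Mor(t_{jk},d')$. Since $d'_{j-1}=d'_k=0$ and $t_{jk}$ preserves $E_{j-1}$ and $E_k$,
\begin{equation}\label{eq:const}
f(\zeta)_{j-1}=E_{j-1},\qquad f(\zeta)_k=E_k\qquad\text{for all }\zeta.
\end{equation}
For $(j',k')$ as in the statement, there is $r\in\{j-1,k\}$ such that $N_{j'k'}$ kills $E_r$
and has image in $E_r$. So $1+\lambda N_{j'k'}$ fixes the flag $f(1)$ and preserves
$\Omega_J(f(1))$. This proves the second assertion.

For $\lambda\ne0$ define a map $\Phi(f,\lambda):\PP^1\to X$ by
\[ \Phi(f,\lambda)(\zeta)=(1+\lambda\zeta N_{jk})f(\zeta)\qquad(\zeta\in\C). \]
We claim that $\Phi(f,\lambda)\in\Mor(\id,d)$. For $r<j$ and for $r\ge k$, the $r$th subspace
is unchanged by \eqref{eq:const}, and it equals $E_r$ at $\infty$.

Let $j\le r<k$. Represent $f(\zeta)_r$ by a nowhere vanishing polynomial
$Q(\zeta)\in\bigwedge^r\C^n$ of degree $d'_r$. Write $f(\infty)=gt_{jk}E$ with $g\in B$. The
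leading coefficient of $Q$ is a nonzero multiple of $g\omega$, where
\[ \omega=e_1\wedge\dots\wedge\widehat{e_j}\wedge\dots\wedge e_r\wedge e_k. \]
The new subspace is represented by the nowhere vanishing polynomial
$Q(\zeta)+\lambda\zeta N_{jk}Q(\zeta)$, where $N_{jk}$ acts as a derivation. The matrix
$g^{-1}N_{jk}g$ is a linear combination of the $N_{j'k'}$ with $j'\le j$ and $k'\ge k$, in
which $N_{jk}$ has nonzero coefficient. All of these except $N_{jk}$ kill $\omega$. Hence
$N_{jk}g\omega$ is a nonzero multiple of $e_1\wedge\dots\wedge e_r$. So the new degree is
$d'_r+1=d_r$, and the new value at $\infty$ is $E_r$. This proves the claim.

The resulting morphism $\Phi:\Mor(t_{jk},d')\times\C^*\to\Mor(\id,d)$ is injective. Indeed,
suppose $\Phi(f,\lambda)=\Phi(f',\lambda')$. If $\lambda\ne\lambda'$, then
$f'=\Phi(f,\lambda-\lambda')$ has degree $d\ne d'$, which is impossible. So $\lambda=\lambda'$
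and $f=f'$. Since $\ell(t_{jk})=2(k-j)-1$, the source of $\Phi$ has dimension $2|d|$. The
target is irreducible of the same dimension, so $\Phi$ is dominant. Finally, $\Phi(f,\lambda)$
takes the values $f(0)$ at $0$ and $(1+\lambda N_{jk})f(1)$ at $1$. This gives the first
assertion.
\end{proof}

\begin{proposition}\label{prop:curves}
The class $\psi_*[\cM(w,d)]$ equals $[Z_{D_w\gamma_d}]$ if $D_w\gamma_d\ne0$, and is zero
otherwise.
\end{proposition}

\begin{proof}
We always have $\dim Z(w,d)\le\Delta(w,d)$. We first prove the following statement.
\begin{quote}
$(*_{w,d})$\quad Equality holds if and only if $D_w\gamma_d\ne0$, and then
$Z(w,d)=Z_{D_w\gamma_d}$.
\end{quote}
Since $\Mor(w,d)=Bw\cdot\Mor(\id,d)$, we have $Z(w,d)=P_{k_1}\cdots P_{k_r}Z(\id,d)$ for a
reduced word $w=s_{k_1}\cdots s_{k_r}$. So $(*_{\id,d})$ implies $(*_{w,d})$, by
Lemma~\ref{lem:hecke}. The statement $(*_{\id,0})$ follows from \eqref{eq:dim}.

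Let $d\ne0$, and assume $(*_{t_{jk},d'})$ by induction on $|d|$. Put $Y=Z(t_{jk},d')$ and
$\beta=D_{t_{jk}}\gamma_{d'}$. We have $\Delta(\id,d)=\Delta(t_{jk},d')+1$, and
$\dim Z(\id,d)\le\dim Y+1$ by Lemma~\ref{lem:gauge}. If $\beta=0$, it follows that
$\dim Z(\id,d)<\Delta(\id,d)$, and $\gamma_d=0$ as required.

Otherwise $Y=Z_\beta$ has dimension $\Delta(\id,d)-1$. By Lemmas~\ref{lem:gauge} and
\ref{lem:sweep}(a), no crossing of $\beta$ properly contains the interval $[j,k]$. If
$(j,k)\notin\Cr(\beta)$, then $\gamma_d=0$, and $Z(\id,d)=Y$ by Lemma~\ref{lem:sweep}(b). If
$(j,k)\in\Cr(\beta)$, then $Z(\id,d)$ contains $Z_{K_{jk}\beta}=Z_{\gamma_d}$ by
Lemma~\ref{lem:sweep}(a). This variety has larger dimension than $Y$, so it equals $Z(\id,d)$
and has dimension $\Delta(\id,d)$. This proves $(*_{\id,d})$.

It remains to show that $\psi$ has degree one onto its image when the dimensions agree. Let
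$\cO$ be the dense $B$-orbit of the image. Every $B$-orbit in the irreducible variety
$\psi^{-1}(\cO)$ maps onto $\cO$, and so has full dimension. Thus $\psi^{-1}(\cO)$ is a single
orbit. Over $\cO$ the map is therefore $B/H'\to B/H$, with $H'$ of finite index in $H$. By
Lemma~\ref{lem:stab}, $H$ is connected, so $H'=H$.
\end{proof}

\section{Proof of the main theorem}

Let $\widetilde\Omega_I=\{(F,U):U\in\Omega_I(F)\}$, with projections $\rho$ to $X$ and $\theta$
to $\Gr(|I|,n)$. This variety is irreducible of dimension $\dim X+\|I\|$. Both projections are
$G$-equivariant, hence locally trivial.

\begin{lemma}\label{lem:321}
If $I$ is admissible for $u$, then $\sigma_u=\rho_*\theta^*[\Omega^{u(I)}]$ in $H_T^*(X)$.
\end{lemma}

\begin{proof}
No inversion of $u$ ends at a position $a\in I$, so exactly $u(a)-a$ inversions start there.
Every inversion starts in $I$. Hence
\[ \ell(u)=\sum_{a\in I}(u(a)-a)=\|u(I)\|-\|I\|. \]
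So $R=\theta^{-1}(\Omega^{u(I)})$ is an irreducible $B^-$-stable variety of dimension
$\dim X-\ell(u)$.

We claim that the fiber of $R$ over the flag $uE$ is a single point. This fiber is
$u\Omega_I\cap\Omega^{u(I)}$. Write $L\le I$ if $|L|=|I|$ and $|L\cap[r]|\ge|I\cap[r]|$ for all
$r$. The $T$-fixed points of the fiber are the $e_{u(L)}$ with $L\le I$ and $u(I)\le u(L)$.
Suppose such an $L$ differs from $I$, and put $a=\min(L\setminus I)$ and
$b=\min(I\setminus L)$. Then $L\le I$ gives $a<b$. Since $u$ is increasing on $I$ and on its
complement, $u(I)\le u(L)$ gives $u(b)<u(a)$. This is an inversion starting at $a\notin I$, a
contradiction. So the fiber has exactly one $T$-fixed point. A closed $T$-stable subset of a
Grassmannian with only one fixed point is a point, which proves the claim.

By $B^-$-equivariance, the fibers of $R$ over all of $B^-uE$ are single points. Since $R$ is
irreducible and $\dim R=\dim X^u$, the map $\rho$ sends $R$ birationally onto $X^u$.
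\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The fibration $\cM(w,d)\to\ev_3^{-1}(X_w)$ is the pullback of
$\widetilde\Omega_I\times\widetilde\Omega_J\to X\times X$ along $(\ev_1,\ev_2)$. Integration
over the fibers of a proper locally trivial fibration commutes with pullback. So
\eqref{eq:def}, Lemma~\ref{lem:321} and the projection formula give
\[
c_{u,v}^{w,d}=\int_{\cM(w,d)}\psi^*[\Omega^{u(I)}\times\Omega^{v(J)}]
=\int_{\cG}\psi_*[\cM(w,d)]\cdot[\Omega^{u(I)}\times\Omega^{v(J)}].
\]
By Proposition~\ref{prop:curves}, this is zero if $\Gamma=D_w\gamma_d$ is zero. Otherwise, by
duality, it is the coefficient of $[\Omega_{u(I)}\times\Omega_{v(J)}]$ in $[Z_\Gamma]$.
Theorem~\ref{thm:trans} identifies this coefficient with the stated sum over paths, and gives
the assertions on their lengths and weights.
\end{proof}

\end{document}
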